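# Special macroscopic modes without Hessian bounds, and the exact relaxation rate of a trapped Boltzmann gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrapatoso, Dolbeault, Hérau, Mischler, Mouhot and Schmeiser proved exponential convergence to special macroscopic modes for confined linear kinetic equations conserving mass, momentum and energy. They assume a two-sided bound on the Hessian of the potential. We prove their conclusion for a strictly larger class of potentials, which includes every convex confining potential of class $C^{1,1}_{\rm loc}$. We then treat the true linearisation of the cutoff Boltzmann equation, whose collision rate vanishes at spatial infinity. For a wide class of potentials with no symmetry, we determine the decay rate from above and below in terms of the Hamiltonian flow. For radial power potentials this removes the loss in a recent theorem of He, Ji and Li and gives a matching lower bound.

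## 1. Introduction

### 1.1 Setting

On $\mathbb R^d\times\mathbb R^d$ we consider
$$\partial_t h=Lh:=-Xh+\sigma(x)\,\mathcal Ch,\qquad X=v\cdot\nabla_x+(Jv-\nabla\phi)\cdot\nabla_v. \tag{1}$$
Here $J$ is a constant skew-symmetric matrix. It is zero except for rotating equilibria (Section 6). We always assume

**(A)** $\phi\in C^{1,1}_{\rm loc}$, $\ \inf\phi=0$, and $\int(1+|x|^4+\phi^2)e^{-\phi}dx<\infty$.

Let $\mu$ be the standard Gaussian density, and put $\rho=e^{-\phi}$, $M=\rho\mu$ and $H=\frac12|v|^2+\phi$. The flow $\Phi_t$ of $X$ is global and preserves $H$ and $M\,dx\,dv$. We write $|\cdot|_\mu$ for the norm of $L^2(\mu)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and product of $L^2(M)$. We set $\|h\|_\delta=\|e^{\delta H}h\|$ and $\langle v\rangle=(1+|v|^2)^{1/2}$.

The collision operator $\mathcal C$ is self-adjoint and nonpositive on $L^2(\mu)$, with kernel $\mathcal N=\operatorname{span}\{1,v_1,\dots,v_d,|v|^2\}$. Let $\Pi$ be the orthogonal projection onto $\mathcal N$, let $h^\perp=h-\Pi h$, and let $D(g)=|(-\mathcal C)^{1/2}g|_\mu^2$. A *special macroscopic mode* is a solution of (1) with $h^\perp\equiv0$.

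Consider the finite-dimensional space
$$\mathcal V=\{cH+b(x)\cdot v+a(x):\ c\in\mathbb R,\ b\text{ affine},\ a\text{ a polynomial of degree}\le2\}\subset L^2(M).$$
Let $\mathcal S$ be its largest $X$-invariant subspace, and $P$ the orthogonal projection onto $\mathcal S$. For $s\in\mathcal S$, the function $s\circ\Phi_{-t}$ is a special macroscopic mode. When $J=0$ these are the mass, energy, rotation, directional and pulsating modes of [1]; see Section 2.1.

The choice $\sigma=1$ is the model of [1]. The choice $\sigma=\rho$ is what one obtains by linearising the Boltzmann equation at $M$.

### 1.2 Best previous results

**The case $\sigma=1$.** After work of Duan [4] and Duan–Li [5], the main theorem of [1] classifies the special macroscopic modes and proves $\|e^{tL}(1-P)\|\le Ce^{-\kappa t}$ with constructive constants. The operator $\mathcal C$ is assumed to have a spectral gap, and its domain must contain the polynomials of degree at most 4 (hypothesis (H2) there). Apart from normalisations, $\phi\in C^2$ must satisfy:

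- **(H4)** for every $\varepsilon>0$, $\ |\nabla^2\phi|\le\varepsilon|\nabla\phi|^2+C_\varepsilon$;
- **(H5)** $\rho\,dx$ satisfies a Poincaré inequality;
- **(H6)** $\int(|x|^4+\phi^2+|\nabla\phi|^4)\rho\,dx<\infty$.

I know of no later weakening of (H4) for operators with kernel $\mathcal N$. It excludes $|x|^2+x_1^2x_2^2$, $\ 2|x|^2+\sin|x|^2$, and convex potentials whose Hessian has sufficiently tall thin spikes.

**The case $\sigma=\rho$.** This is left open at the end of [1, Appendix C.1]. For $0\le\delta'<\delta<\frac12$ put
$$N(t)=\sup_{\|h_0\|_\delta\le1}\|e^{tL}(1-P)h_0\|_{\delta'}.$$
Cao, He and Ji [3] proved polynomial decay and nonlinear stability for the Landau equation in the isotropic harmonic potential. They also review earlier linear work of Tabata. He, Ji and Li [2] treated the Boltzmann operator in $d=3$ for the radial potentials $|x|^p/p$ with $p>2$ and $\langle x\rangle^p/p$ with $1<p<2$. For $\delta'>0$ they proved
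$$N(t)\le C_\varepsilon\langle t\rangle^{-(\delta-\delta')(p+2)/2+\varepsilon}\qquad\text{for every }\varepsilon>0. \tag{2}$$
They allow rotating equilibria and non-cutoff kernels. They explicitly claim neither sharpness nor a lower bound.

### 1.3 New results

For $\sigma=1$ we assume:

- **(C1)** $D(g)\ge c\,|g^\perp|_\mu^2$;
- **(C2)** $D(ag)\le C\|a\|_{W^{1,\infty}}^2\big(D(g)+|g|_\mu^2\big)$ for all bounded Lipschitz functions $a(v)$.

If $\mathcal C$ is unbounded we also assume well-posedness, as [1] does: the closure of $L$ on $\operatorname{Dom}X\cap\operatorname{Dom}\mathcal C$ generates a $C_0$-semigroup.

We replace (H4) and (H5) by the existence of an *escape function*.

**(E)** There are $G\in C^1(\mathbb R^{2d})$ with $G$ and $\nabla_vG$ bounded, a bounded function $m\le-XG$, and $c_0,R_0>0$ such that
$$\int m(x,v)\,q(v)^2\mu\,dv\ge c_0|q|_\mu^2\qquad\text{for all }q\in\mathcal N,\ |x|\ge R_0 .$$

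**Theorem 1.** *Let $\sigma=1$ and $J=0$.*

1. *Under (A), (C1), (C2) and (E), there are $C,\kappa>0$ with $\|e^{tL}(1-P)\|\le Ce^{-\kappa t}$ for all $t\ge0$. Every special macroscopic mode lies in $\mathcal S$.*
2. *Condition (E) holds if $x\cdot\nabla\phi\ge c\phi-C$ and $\phi\ge c|x|-C$ for some $c,C>0$. In particular it holds for every convex $\phi\in C^{1,1}_{\rm loc}$ with $e^{-\phi}\in L^1$.*
3. *Every potential satisfying (H4)–(H6) satisfies (A) and (E), after adding a constant.*
4. *Hypothesis (H4) cannot simply be deleted. There is a smooth $\phi$ satisfying (A), (H5) and (H6) such that, for $\mathcal C=\Pi-1$, one has $\|e^{tL}(1-P)\|=1$ for all $t\ge 0$.*

Part 2 covers the examples excluded by (H4) above. The constants in part 1 can be traced through the proof, in terms of the hypotheses and one finite-dimensional rigidity constant.

For $\sigma=\rho$ we assume Grad's structure.

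**(K)** $\mathcal C=K-\nu$, where $\nu$ is continuous, $\nu\asymp\langle v\rangle^\gamma$ with $\gamma\le1$, and $D(g)\ge c|\nu^{1/2}g^\perp|_\mu^2$. The operator $\mu^{1/2}K\mu^{-1/2}$ has an integral kernel $k$, and for each $\delta\in[0,\frac12)$
$$e^{\delta(|v|^2-|w|^2)/2}|k(v,w)|\le\langle v\rangle^{\gamma-1}\psi_\delta(v-w),\qquad\langle\cdot\rangle^{|\gamma|}\psi_\delta\in L^1 .$$

This holds for $\Pi-1$, and for the three-dimensional Boltzmann operator with $-3<\gamma\le1$ and angular kernel between two positive constants (Section 7). Hard spheres are included. Define
$$\Gamma(t,z)=\int_0^t(\rho\nu)(\Phi_sz)\,ds,\qquad \mathcal E(t)=\inf\{H(z):\Gamma(t,z)\le1\},$$
with $\inf\emptyset=\infty$. Thus $\mathcal E(t)$ is the least energy of an orbit that expects at most one collision in time $t$.

**Theorem 2.** *Let $\sigma=\rho$. Assume (A), (K), $\phi\ge c|x|^\alpha-C$ for some $c,\alpha>0$, and*

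**(T)** *there are $\theta\in(0,1)$ and $C_0>0$ such that $\Gamma(C_0e^{\theta H(z)},z)\ge1$ for all $z$.*

*Let $0\le\delta'<\delta<\frac12$ and $\Theta(t)=e^{-(\delta-\delta')\mathcal E(t)}$. Then*
$$e^{-1}\Theta(t)\le N(t)\le C\inf_{\tau>0}\big(e^{-ct/\tau}+\Theta(\tau)\big).$$
*Moreover, let $\eta$ be positive and nonincreasing on $[0,\infty)$, with $\sup_t\eta(t)/\eta(2t)<\infty$. Then $N=O(\eta)$ if and only if $\Theta=O(\eta)$.*

Let $U\in C^2(\mathbb R^d\setminus0)$ be positive and homogeneous of degree $p>0$. Define $\theta_U$ as the supremum of those $\theta>0$ for which some solution of $\ddot y=-\nabla U(y)$ of energy 1 stays in $\{U\ge\theta\}$ for all positive times. Set $\theta_U=0$ if there is no such $\theta$.

**Corollary 3.** *Let $\sigma=\rho$ and assume (A) and (K).*

*(a) Suppose $J=0$, $\phi\to\infty$ at infinity, and $x\cdot\nabla\phi\ge p\phi-C$ with $p>0$. Then*
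$$N(t)\le C\big(t(\log t)^{\gamma/2}\big)^{-(\delta-\delta')(p+2)/2}\qquad(t\ge2).$$
*If also $d\ge2$, $\phi$ is radial and $x\cdot\nabla\phi-p\phi$ is bounded, the reverse inequality holds with another positive constant.*

*(b) Suppose $\nabla\phi-\nabla U=o(|x|^{p-1})$ at infinity, and either $J=0$ or $p>2$. Then $\theta_U\le2/(p+2)$ and*
$$\limsup_{t\to\infty}\frac{\log N(t)}{\log t}\le-\frac{\delta-\delta'}{\theta_U}\in[-\infty,0).$$
*If $J=0$ and $\phi-U$ is constant near infinity, the limit exists and equality holds.*

Part (a) contains both families of potentials in [2], and gives their exact rate up to constants. Part (b) shows that without symmetry the rate is not determined by the growth of $\phi$. For the harmonic traps $\phi=\frac12\sum_{j=1}^3\omega_j^2x_j^2$ it gives:

| frequencies $\omega$ | $N(t)$ |
|---|---|
| $(1,1,1)$ | $t^{-2(\delta-\delta')+o(1)}$ |
| $(1,2,3)$ | $t^{-3(\delta-\delta')+o(1)}$ |
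| rationally independent | $O(t^{-n})$ for every $n$ |

**Scope.** Condition (C2) replaces (H2) of [1] and is not claimed to follow from it. It holds for all bounded operators and for the usual Boltzmann and Landau operators with a spectral gap (Section 7). Theorem 2 does not cover the unbounded angular kernels allowed in [2].

**Method and credit.** We prove one estimate on bounded regions, valid for every potential, and treat infinity separately. No weighted Korn inequality is needed. Space-time inequalities of Nečas type were used for one conservation law in [7, 8]. Recovering macroscopic quantities in decreasing degree is the micro–macro method of [1, 13]. Escape functions and the virial multiplier are classical in scattering theory. Transferring dissipation along the flow is the "weight transfer" idea of [2, 3]. Lower bounds by concentration on an orbit appear in [6].

## 2. A local estimate

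In this section, either $\sigma=1$ and $\mathcal C$ is bounded and satisfies (C1)–(C2), or $\sigma=\rho$ and (K) holds. Solutions are given by Duhamel's formula about $-X$ or $-X-\rho\nu$ respectively; $K$ is bounded by Young's inequality.

For almost every $z$, the function $t\mapsto h(t,\Phi_tz)$ is absolutely continuous, with derivative $(\sigma\mathcal Ch)(t,\Phi_tz)$. Multiplying by $h$ and integrating gives
$$\|h(T)\|^2+2\int_0^T\!\!\int\sigma D(h)\,\rho\,dx\,dt=\|h_0\|^2. \tag{3}$$
Multiplying instead by $s\circ\Phi_{-t}$, with $s\in\mathcal S$, shows that $\mathcal S^\perp$ is invariant.

### 2.1 The space $\mathcal S$

For $q=cH+b(x)\cdot v+a(x)$ with $c$ constant, we have
$$(i\lambda+X)q=\big[v\cdot(\nabla b)v+\tfrac{i\lambda}2c|v|^2\big]+\big[\nabla a+i\lambda b+J^Tb\big]\cdot v+\big[i\lambda(c\phi+a)-b\cdot\nabla\phi\big]. \tag{4}$$
The flow acts isometrically on $\mathcal S$. Hence its complexification is spanned by the $q\in\mathcal V_{\mathbb C}$ for which (4) vanishes for some real $\lambda$.

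Let $J=0$, and translate so that $\int x\rho=0$. Then (4) vanishes exactly when
$$b=b_0+Ax-\tfrac{i\lambda}2cx\ \text{ with $A$ skew},\qquad\nabla a=-i\lambda b,\qquad b\cdot\nabla\phi=i\lambda(c\phi+a).$$
The second equation forces $\lambda A=0$. There are three cases.

- If $\lambda=0$, then $\operatorname{div}(\rho b)=0$, and testing against $x$ gives $b_0=0$. We obtain $1$, $H$, and the functions $Ax\cdot v$ with $Ax\cdot\nabla\phi=0$.
- If $\lambda\ne0$ and $c=0$, then $b_0\cdot\nabla\phi=\lambda^2b_0\cdot x$; the additive constant vanishes on integrating against $\rho$. These are the directional modes.
- If $\lambda\ne0$ and $c=1$, divide the last equation by $i\lambda$ and take real parts. For some $x_0$ we get $\phi+\frac12(x-x_0)\cdot\nabla\phi=\frac{\lambda^2}4|x|^2+\text{affine}$. Solutions of the homogeneous equation have degree $-2$ about $x_0$, so the only continuous one is zero. Thus $\phi=\frac{\lambda^2}8|x|^2+\text{affine}$. These are the pulsating modes.

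This is the list in [1].

### 2.2 Two tools

We use Nečas's inequality [9]. If $\Omega$ is a bounded convex open set and $u\in L^2(\Omega)$, then
$$\inf_{\deg\pi<j}\|u-\pi\|_{L^2(\Omega)}\le C_{\Omega,j}\|\nabla^ju\|_{H^{-j}(\Omega)}, \tag{5}$$
where $\pi$ ranges over polynomials. It also follows by duality from Bogovskiĭ's explicit right inverse of the divergence [10].

Let $\mathcal P_k$ denote the polynomials in $v$ of degree at most $k$.

**Lemma 4.** *Let $e\in\mathbb R^n$ be a unit vector, and let $v,\xi\in\mathbb R^n$. There is a linear map $Q_e(\xi):\mathcal P_{k+1}\to\mathcal P_k$, whose entries are homogeneous polynomials of degree $k$ in $\xi$, such that*
$$Q_e(\xi)\big[(\xi\cdot v)q\big]=(\xi\cdot e)^{k+1}q\qquad(q\in\mathcal P_k).$$

*Proof.* Take $e=e_1$. Divide $r\in\mathcal P_{k+1}$, as a polynomial in $v_1$, by $v_1+\xi'\cdot v'/\xi_1$. The quotient lies in $\mathcal P_k$ and has degree at most $k$ in $\xi'/\xi_1$. Let $Q_e(\xi)r$ be $\xi_1^k$ times this quotient. For $r=(\xi\cdot v)q$ the quotient is $\xi_1q$. ∎

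Recall that the powers $(\xi\cdot e)^{k+1}$ span the homogeneous polynomials of degree $k+1$.

### 2.3 Local rigidity

Let $B$ be a ball centred at $0$, so large that restriction to $B\times\mathbb R^d$ is injective on the finite-dimensional space $\mathcal V+X\mathcal V$. Put $\|h\|_B=\|1_B(x)h\|$, and let $\operatorname{dist}_B$ be the associated distance.

**Proposition 5.** *If $q\in L^2(\mathbb R\times B;\mathcal N)$ and $f=(\partial_t+X)q$, then*
$$\int_{\mathbb R}\operatorname{dist}_B(q(t),\mathcal S)^2dt\le C_B\|f\|^2_{H^{-1}(\mathbb R\times B;\mathcal P_3)}.$$

*Proof.* Constants may depend on $B$. We split $q$ according to its time frequency $\lambda$.

*High frequencies.* Apply Lemma 4 with $n=d+1$, $k=2$ and $\xi=(\partial_t,\nabla_x)$ to the homogenisation $v_0^2q(t,x,v/v_0)$. It shows that every third derivative in $(t,x)$ of a coefficient of $q$ is a constant linear combination of second derivatives of the coefficients of
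$$f'=(\partial_t+v\cdot\nabla_x)q=f-(Jv-\nabla\phi)\cdot\nabla_vq.$$
Let $I=(j,j+1)$ with $j\in\mathbb Z$. By (5), on $I\times B$ the function $q$ is within $C\|f'\|_{H^{-1}(I\times B)}$ of a polynomial of degree at most 2 in $(t,x)$. On such polynomials, the $L^2$ norm is equivalent to the norm of $H^{-1}(I;L^2(B))$. The latter space embeds in $H^{-1}(I\times B)$, and multiplication by $\nabla\phi$ is bounded on it. Hence
$$\|q\|_{L^2(I\times B)}\lesssim\|f\|_{H^{-1}(I\times B)}+\|q\|_{H^{-1}(I;L^2(B))}.$$
Summing the squares over $j$ gives the same inequality with $I=\mathbb R$. Apply it to $q^{\rm hi}=1_{|D_t|>\lambda_0}q$, noting that the cutoff commutes with $\partial_t+X$. For large $\lambda_0$ the last term is absorbed, and $\|q^{\rm hi}\|_{L^2}\lesssim\|f\|_{H^{-1}}$.

*Low frequencies.* By Plancherel's theorem it suffices to prove, uniformly for $|\lambda|\le\lambda_0$ and $q\in L^2(B;\mathcal N_{\mathbb C})$, that
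$$\operatorname{dist}_B(q,\mathcal S_{\mathbb C})\lesssim\zeta:=\|(i\lambda+X)q\|_{H^{-1}(B)}.$$
Changing $q$ by $O(\zeta)$ in $L^2$ changes $(i\lambda+X)q$ by $O(\zeta)$ in $H^{-1}$, so such changes are allowed. Write $q=cH+b\cdot v+a$, with coefficients in $L^2(B)$. We use (5) three times.

1. The cubic part of $(i\lambda+X)q$ is $\frac12|v|^2v\cdot\nabla c$. Thus $\nabla c=O(\zeta)$ in $H^{-1}$, and we may assume that $c$ is constant. Now (4) applies.
2. The symmetric gradient $S$ of $b$ is a constant plus $O(\zeta)$ in $H^{-1}$. Since $\partial_i\partial_jb_k=\partial_iS_{jk}+\partial_jS_{ik}-\partial_kS_{ij}$, we have $\nabla^2b=O(\zeta)$ in $H^{-2}$. We may assume that $b$ is affine.
3. Then $\nabla a$ is an affine field plus $O(\zeta)$ in $H^{-1}$, so $\nabla^3a=O(\zeta)$ in $H^{-3}$. We may assume that $a$ has degree at most 2.

We are reduced to $q\in\mathcal V_{\mathbb C}$. If such a $q$ satisfies $(i\lambda+X)q\in\mathcal S_{\mathbb C}$, then $\mathcal S+\operatorname{span}(\operatorname{Re}q,\operatorname{Im}q)$ is $X$-invariant, so $q\in\mathcal S_{\mathbb C}$. Therefore
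$$i\lambda+X:\ (\mathcal V/\mathcal S)_{\mathbb C}\to\big((\mathcal V+X\mathcal V)/\mathcal S\big)_{\mathbb C}$$
is injective. Its least singular value has a positive minimum over $|\lambda|\le\lambda_0$; this is the rigidity constant. The estimate follows by equivalence of norms in finite dimension. ∎

**Proposition 6.** *Let $\theta\ge0$ be such that $e^{\theta H/2}\mathcal S\subset L^2(M)$. If $h_0\perp\mathcal S$, then for all $T>0$*
$$\int_0^T\|\Pi h\|_B^2\,dt\le C_B\|h_0\|^2+\varepsilon_B\int_0^T\|e^{-\theta H/2}h\|^2dt,$$
*where $\varepsilon_B\to0$ as $B\uparrow\mathbb R^d$. When $\sigma=1$, the constants depend on $\mathcal C$ only through (C1) and (C2).*

*Proof.* For $q=1_{(0,T)}\Pi h$ we have, in the sense of distributions,
$$(\partial_t+X)q=1_{(0,T)}\sigma\mathcal Ch+\delta_{t=0}h_0-\delta_{t=T}h(T)-(\partial_t+X)(1_{(0,T)}h^\perp).$$
Choose $\chi_i\in C_c^\infty(\mathbb R^d_v)$ such that the functionals $r\mapsto\int r\chi_i\mu\,dv$ are coordinates on $\mathcal P_3$. Integrate the identity against $\chi_i\mu$. Each term on the right is then at most $C_B\|h_0\|$ in $H^{-1}(\mathbb R\times B)$:

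- For the collision term, use (3) and $|\int\chi_i\,\mathcal Ch\,\mu\,dv|^2\le D(\chi_i)D(h)$. Here $D(\chi_i)$ is bounded by (K), or by (C2) with $g=1$.
- A Dirac mass belongs to $H^{-1}(\mathbb R)$, and $\|h(T)\|\le\|h_0\|$.
- After integration by parts in $v$, the last term is bounded by the $L^2$ norm of $h^\perp$ on $(0,T)\times B\times\operatorname{supp}\chi_i$. This is controlled by (3), because $\inf_B\sigma>0$.

Proposition 5 gives $\int_0^T\operatorname{dist}_B(\Pi h,\mathcal S)^2dt\le C_B\|h_0\|^2$.

Let $s\in\mathcal S$ be the point nearest to $\Pi h(t)$ for $\|\cdot\|_B$. Since $h(t)\perp\mathcal S$,
$$\|s\|_B^2=(h,1_Bs)=-(h,1_{B^c}s)\le\varepsilon_B^{1/2}\|e^{-\theta H/2}h\|\,\|s\|_B,$$
where
$$\varepsilon_B=\sup_{s\in\mathcal S\setminus0}\frac{\|1_{B^c}e^{\theta H/2}s\|^2}{\|s\|_B^2}.$$
This tends to zero because $\mathcal S$ is finite-dimensional. Finally, $\|\Pi h\|_B^2=\operatorname{dist}_B(\Pi h,\mathcal S)^2+\|s\|_B^2$. ∎

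## 3. Proof of Theorem 1, part 1

First let $\mathcal C$ be bounded. Take $h_0\perp\mathcal S$ and put $Y=\int_0^T\|h\|^2dt$. Along almost every orbit,
$$\tfrac d{dt}(Gh^2)\le-mh^2+2Gh\,\mathcal Ch.$$
At each $x$, (C2) gives
$$\Big|\int Gh\,\mathcal Ch\,\mu\,dv\Big|\le D(h)^{1/2}D(Gh)^{1/2}\lesssim D(h)+D(h)^{1/2}|h|_\mu .$$
Integrating and using (3), we obtain
$$\int_0^T(mh,h)\,dt\lesssim\|h_0\|^2+\|h_0\|Y^{1/2}.$$
If $B\supset\{|x|\le R_0\}$, then (E) and the boundedness of $m$ give
$$(mh,h)\ge c_0\|\Pi h\|^2-C\|\Pi h\|_B^2-C\|h^\perp\|\,\|h\|,$$
with $C$ independent of $B$. Also $\int_0^T\|h^\perp\|^2dt\lesssim\|h_0\|^2$ by (C1). Young's inequality and Proposition 6 with $\theta=0$ now yield
$$Y\le C\|h_0\|^2+C\int_0^T\|\Pi h\|_B^2\,dt\le C_B'\|h_0\|^2+C\varepsilon_BY.$$
Fix $B$ with $C\varepsilon_B\le\frac12$. Since $\|h(t)\|$ is nonincreasing,
$$T\|h(T)\|^2\le Y\le2C_B'\|h_0\|^2 .$$
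Thus $\|e^{TL}(1-P)\|\le\frac12$ for $T=8C_B'$. Iteration gives exponential decay, with constants that do not involve the operator norm of $\mathcal C$.

For unbounded $\mathcal C$, use the bounded operators $\mathcal C_n=\mathcal C(1-\mathcal C/n)^{-1}$, $n\ge1$. They have kernel $\mathcal N$ and satisfy (C1) uniformly. By the spectral theorem their forms are
$$D_n(g)=\min_f\big\{D(f)+n|g-f|_\mu^2\big\},$$
and the minimiser satisfies $|f|_\mu\le|g|_\mu$. Using $af$ as a competitor for $D_n(ag)$ shows that (C2) also holds uniformly.

The generators $-X+\mathcal C_n$ converge to $L$ on the core $\operatorname{Dom}X\cap\operatorname{Dom}\mathcal C$. By the Trotter–Kato theorem, their contraction semigroups converge strongly to $e^{tL}$. The estimate passes to the limit.

Finally, if $h$ is a special macroscopic mode, then $(1-P)h$ solves the transport equation and has constant norm. It also decays, so it is zero. ∎

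## 4. Proof of Theorem 1, parts 2–4

### 4.1 The virial escape function

Put $y=x\cdot v/(1+H)$ and $G=\arctan y$. Since $|x|\lesssim1+H$, we have $|y|\lesssim|v|$, and
$$\nabla_vG=\frac{x-yv}{(1+y^2)(1+H)}$$
is bounded. Since $XH=0$,
$$-XG=\frac{x\cdot\nabla\phi-|v|^2}{(1+y^2)(1+H)}\ge m:=\frac{c\phi-C-|v|^2}{(1+y^2)(1+H)}.$$
The function $m$ is bounded. Its numerator is $c(1+H)-O(\langle v\rangle^2)$, so
$$m\ge c'\langle v\rangle^{-2}-\frac{C'\langle v\rangle^2}{1+\phi(x)}.$$
All norms on $\mathcal N$ are equivalent and $\phi\to\infty$. Hence (E) holds.

A convex $\phi$ satisfies $x\cdot\nabla\phi\ge\phi-\phi(0)$. If $e^{-\phi}$ is integrable, then $\phi$ grows at least linearly. This proves part 2. ∎

### 4.2 The potentials of [1]

Assume (H4)–(H6) and set $\ell=\langle\nabla\phi\rangle^{-1}$. For every $\varepsilon>0$,
$$|\nabla\ell|\le\ell^2|\nabla^2\phi|\le\varepsilon+C_\varepsilon\ell^2. \tag{6}$$
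So $\ell$ is Lipschitz. Hence there is $c_1>0$ such that $\ell$ and $\rho$ vary by a bounded factor on each ball $B(x,c_1\ell(x))$.

In particular $\rho\ell^d\lesssim\int\rho<\infty$. Let $\ell_0$ be small. By (6), $\log(\rho\ell^d)$ increases at rate at least 1 along a unit-speed steepest descent curve of $\phi$, as long as $\ell\le\ell_0$. Every such curve therefore reaches $\{\ell\ge\ell_0\}$, where $\rho$ is bounded. Thus $\phi$ is bounded below, and (A) holds after adding a constant.

**Step 1: Hardy inequalities.** Let $u$ be Lipschitz, compactly supported, and zero on the unit ball. Integration by parts gives
$$\int u^2|\nabla\phi|^2\rho=\int(2u\nabla u\cdot\nabla\phi+u^2\Delta\phi)\rho .$$
With (H4) this implies $\int u^2\ell^{-2}\rho\lesssim\int(|\nabla u|^2+u^2)\rho$. Since $u$ vanishes on a fixed ball, (H5) lets us drop the last term.

Apply the resulting inequality to $u\chi$, where $\chi=\min(\ell,\ell_0)^{(j+2)/2}$ and $j\ge0$. By (6), $\ell|\nabla\chi|/\chi$ is as small as we wish when $\ell_0$ is small. The term containing $\nabla\chi$ is therefore absorbed, and
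$$\int u^2\ell^j\rho\le C_j\int|\nabla u|^2\ell^{j+2}\rho. \tag{7}$$

**Step 2: the divergence equation.** Let $\Sigma_j$ be the class of smooth $g$ with $|\partial^\alpha g|\le C_\alpha\ell^{j-|\alpha|}\rho$ for all $\alpha$. We claim that *outside a compact set, each $g\in\Sigma_j$ is the divergence of a field with components in $\Sigma_{j+1}$.*

Take a Whitney partition of unity $(\psi_n)$ subordinate to balls $B_n=B(x_n,c\ell_n)$, where $\ell_n=\ell(x_n)$ and $c\ll c_1$. It satisfies $\psi_n\ge0$, $\psi_n\gtrsim1$ on $\frac12B_n$, and $|\partial^\alpha\psi_n|\le C_\alpha\ell_n^{-|\alpha|}$. Write $n\sim n'$ if $B_n$ meets $B_{n'}$. The ball $B_n$ and its neighbours lie well inside a cube $Q_n\subset B(x_n,c_1\ell_n)$, and these cubes have bounded overlap.

Put $w_n=\ell_n^{j+d}\rho(x_n)$, and call $n$ *far* if $B_n$ misses the unit ball. For a finite set $A$ of far indices, apply (7) to $u=\sum_{n\in A}\psi_n$. Its gradient vanishes except where a ball with index in $A$ meets one with index outside $A$. Hence
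$$\sum_{n\in A}w_n\lesssim\sum_{n\in A,\ n'\notin A,\ n\sim n'}w_n .$$
Integrating over level sets gives
$$\sum_nw_n|u_n|\lesssim\sum_{n\sim n'}w_n|u_n-u_{n'}|$$
for every sequence supported on finitely many far indices.

The numbers $g_n=\int\psi_ng$ are $O(w_n)$. By the Hahn–Banach theorem there are $a_{nn'}=O(w_n)$ such that, for all such sequences,
$$\sum_ng_nu_n=\sum_{n\sim n'}a_{nn'}(u_n-u_{n'}).$$
Let $\beta_n=\psi_n/\int\psi_n$, and take $u_n=\beta_n(x)$ with $|x|$ large. Outside a compact set we get
$$g=\sum_n(\psi_ng-g_n\beta_n)+\sum_{n\sim n'}a_{nn'}(\beta_n-\beta_{n'}).$$
Each summand has integral zero, is supported in $Q_n$, and has derivatives $O(\ell_n^{j-|\alpha|}\rho(x_n))$. By the compactly supported Poincaré lemma on a cube, rescaled, it is the divergence of a field supported in $Q_n$ with derivatives $O(\ell_n^{j+1-|\alpha|}\rho(x_n))$. Summing these fields proves the claim.

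**Step 3: the escape function.** Let $g=\sum_n\rho(x_n)\psi_n$. Then $g\in\Sigma_0$ and $g\asymp\rho$. Apply Step 2 five times and polarise. For large $|x|$ we obtain a finite sum
$$g=\sum_e(e\cdot\nabla)^5\Psi_e,\qquad\Psi_e\in\Sigma_5 .$$
Take $Q_e$ from Lemma 4 with $n=d$ and $k=4$. Choose $\chi_i\in C_c^\infty(\mathbb R^d_v)$ dual to a basis of $\mathcal P_5$ for Lebesgue measure. Define $F=\sum_iF_i(x)\chi_i(v)$ by
$$\int F(x,v)\,r(v)\,dv=-\sum_e\int Q_e(\nabla_x)\big[\Psi_e(x)\,r\big]\,\mu\,dv\qquad(r\in\mathcal P_5).$$
The operators $Q_e(\nabla_x)$ have order four, so $F_i\in\Sigma_1$. By Lemma 4, for large $|x|$,
$$-\int(v\cdot\nabla_xF)\,r\,dv=g\int r\mu\,dv\qquad(r\in\mathcal P_4). \tag{8}$$

For $\Lambda\ge1$ set $G=\Lambda^{-d-1}F(x,v/\Lambda)/M$. The function $F$ has fixed compact support in $v$. Moreover $F$, $\nabla_xF$ and $\langle\nabla\phi\rangle\nabla_vF$ are $O(\rho)$. Since $XM=0$, the functions $G$, $\nabla_vG$ and $m:=-XG$ are bounded.

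For $q\in\mathcal N$ and large $|x|$, substitute $v=\Lambda w$ and use (8) with $r(w)=q(\Lambda w)^2$:
$$\int mq^2\mu\,dv=\frac1\rho\int\big(-w\cdot\nabla_xF+\Lambda^{-2}\nabla\phi\cdot\nabla_wF\big)q(\Lambda w)^2dw\ge(c-C\Lambda^{-2})\,|q(\Lambda\,\cdot)|_\mu^2.$$
Here $c$ and $C$ do not depend on $\Lambda$. Fixing $\Lambda$ large gives (E), and proves part 3. ∎

### 4.3 The Poincaré inequality is not enough

Take $\chi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\chi\le1=\chi(0)$. Up to an additive constant, let $\phi=\phi_1(x_1)+\frac12|x'|^2$, where
$$\phi_1(s)=\langle s\rangle+\sum_{n\ge2}(\log n)\,\chi\big(n(s-n)\big).$$
Conditions (A) and (H6) hold.

The $n$-th spike has width at most $1/n$ and height $\log n$. So $\int_0^se^{\phi_1}\lesssim e^s$ and $\int_s^\infty e^{-\phi_1}\le e^{-s}$ for $s>0$, and likewise on the negative half-line. Boundedness of the product of these two integrals is Muckenhoupt's criterion [15] for the Poincaré inequality. Tensorisation gives (H5).

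Put $H_1=\frac12v_1^2+\phi_1(x_1)$, $\ u_n=1_{\{n<x_1<n+1\}}$ and $h_n=u_n1_{\{H_1<n+\log n\}}$. Orbits with $H_1<n+\log n$ cannot cross the spikes at $n$ and $n+1$. Hence $h_n$ is invariant under the flow. Furthermore $\|u_n\|^2\gtrsim e^{-n}$, whereas
$$\|h_n-u_n\|^2\lesssim e^{-(n+\log n)/2}\int_n^{n+1}\!\!\int e^{-H_1/2}dv_1dx_1\lesssim n^{-1/2}e^{-n}.$$
Since $u_n^\perp=0$, the unit vectors $\hat h_n=h_n/\|h_n\|$ satisfy $\|L\hat h_n\|=\|\hat h_n^\perp\|\to0$. They are orthonormal, so $P\hat h_n\to0$. As $\|e^{tL}\hat h_n-\hat h_n\|\le t\|L\hat h_n\|$, part 4 follows. ∎

## 5. Proof of Theorem 2

Let $0\le\delta<\frac12$, and put
$$K_\delta=e^{\delta|v|^2/2}Ke^{-\delta|v|^2/2},\qquad\|u\|_*=\|(\rho\nu)^{1/2}u\| .$$
By (K) and the inequalities of Peetre and Young, $K_\delta$ is bounded on $L^2(\mu)$ and
$$\big|\langle v\rangle\nu^{-1/2}K_\delta g\big|_\mu\le C|\nu^{1/2}g|_\mu. \tag{9}$$
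So (1) is well posed for $\|\cdot\|_\delta$, and $u=e^{\delta H}h$ solves $(\partial_t+X)u=\rho(K_\delta-\nu)u$. The growth of $\phi$ gives $e^{\beta H}\mathcal S\subset L^2(M)$ for every $\beta<\frac12$. Thus $P$ is bounded for $\|\cdot\|_\delta$, and Proposition 6 applies with the $\theta$ of (T).

### 5.1 An inequality along orbits

Along almost every orbit we have $\dot u=\rho\nu g$, where $g=\nu^{-1}K_\delta u-u$. By (9), $\|g\|_*\lesssim\|u\|_*$. For a time interval $I$ put
$$A_I(z)=\int_I\big[\rho\nu(u^2+g^2)\big](t,\Phi_tz)\,dt,\qquad\text{so that}\qquad\int A_IM\,dz\lesssim\int_I\|u\|_*^2\,dt.$$
The oscillation of $u^2$ along the orbit over $I$ is at most $A_I$. If $\int_I(\rho\nu)(\Phi_tz)dt\ge1$, its minimum is also at most $A_I$. In that case
$$\sup_{t\in I}u(t,\Phi_tz)^2\le2A_I(z). \tag{10}$$

Let $\tau=C_0e^{\theta H(z)}$. If $T\ge\tau$, cut $[0,T]$ into intervals with lengths in $[\tau,2\tau]$. By (T), inequality (10) applies to each of them. If $T<\tau$, use the oscillation bound instead. In both cases,
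$$\tau^{-1}\int_0^Tu(t,\Phi_tz)^2dt\le u_0(z)^2+4A_{[0,T]}(z).$$
Integrating in $z$ gives
$$Y:=\int_0^T\|e^{-\theta H/2}u\|^2dt\lesssim\|u_0\|^2+\int_0^T\|u\|_*^2\,dt. \tag{11}$$

### 5.2 Uniform weighted bounds

**Proposition 7.** *If $0\le\delta<\frac12$ and $h_0\perp\mathcal S$, then*
$$\sup_{t\ge0}\|h(t)\|_\delta^2+\int_0^\infty\|e^{\delta H}h\|_*^2\,dt\le C_\delta\|h_0\|_\delta^2.$$

*Proof.* By (9),
$$\Big|\int gK_\delta g\,\mu\,dv\Big|\le C|\nu^{1/2}g|_\mu\,|\langle v\rangle^{-1}\nu^{1/2}g|_\mu\le\tfrac12|\nu^{1/2}g|_\mu^2+C'|e^{-|v|^2/4}g|_\mu^2 .$$
Note that $\rho e^{-|v|^2/2}=e^{-H}$. The energy identity for $u$, together with (11), therefore gives
$$\|u(T)\|^2+\int_0^T\|u\|_*^2\,dt+Y\le C\|u_0\|^2+C\int_0^T\|e^{-H/2}u\|^2dt.$$
For any $E_0>0$, the last integral is at most
$$e^{-(1-\theta)E_0}Y+\int_0^T\|1_{\{H\le E_0\}}h\|^2dt.$$
Fix $E_0$ so large that the first term is absorbed.

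The set $\{H\le E_0\}$ is compact. By (3), the contribution of $h^\perp$ to the second term is $O(\|h_0\|^2)$. By Proposition 6, the contribution of $\Pi h$ is at most $2C_B\|h_0\|^2+2\varepsilon_BY$ for every large $B$. Choose $B$ so that this multiple of $Y$ is also absorbed. All constants are independent of $T$. ∎

### 5.3 The upper bound

Let $h_0\perp\mathcal S$ with $\|h_0\|_\delta\le1$, and put $y(t)=\|h(t)\|_{\delta'}$. We claim that there is $C_1$ such that
$$y(s+n\tau)\le C_1n^{-1/2}y(s)+C_1\Theta(\tau)\qquad(s\ge0,\ \tau>0,\ n=1,2,\dots). \tag{12}$$

Apply Proposition 7 with weight $\delta'$, starting at time $s$. One of the $n$ consecutive intervals of length $\tau$, say $I=[s',s'+\tau]$, satisfies
$$\int_I\|e^{\delta'H}h\|_*^2\,dt\le Cy(s)^2/n.$$
If $H(z)<\mathcal E(\tau)$, then (10) applies on $I$. Hence
$$\|1_{\{H<\mathcal E(\tau)\}}h(s')\|_{\delta'}\le Cn^{-1/2}y(s).$$
Proposition 7 with weight $\delta$ gives
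$$\|1_{\{H\ge\mathcal E(\tau)\}}h(s')\|_{\delta'}\le\Theta(\tau)\|h(s')\|_\delta\le C\Theta(\tau).$$
Since $y(s+n\tau)\le Cy(s')$, this proves (12).

Fix $n\ge4C_1^2$ and iterate. We get $y(jn\tau)\le2^{-j}+2C_1\Theta(\tau)$ for all $j\ge0$. Proposition 7 covers the intermediate times, and the upper bound of the theorem follows.

Now suppose that $\Theta=O(\eta)$ and $\eta(t)\le a\,\eta(2t)$. Fix $n\ge4C_1^2a^2$, and use (12) with $s=t$ and $\tau=t/n$. Since $\eta(t/n)\lesssim\eta(2t)$,
$$\frac{y(2t)}{\eta(2t)}\le\frac12\,\frac{y(t)}{\eta(t)}+C.$$
The ratio $y/\eta$ is bounded on $[0,2]$, uniformly in $h_0$. It is therefore bounded on $[0,\infty)$, and $N=O(\eta)$.

### 5.4 The lower bound

Fix $t$ and $z_0$ with $\Gamma(t,z_0)\le1$. Let $h_n$ be the indicator of the phase-space ball $B(z_0,1/n)$, normalised by $\|h_n\|_{\delta'}=1$. Then
$$\|h_n\|_\delta\to e^{(\delta-\delta')H(z_0)},\qquad Ph_n\to0 .$$
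Let $S(s)$ be the damped transport semigroup, given by $(S(s)h)(\Phi_sz)=e^{-\Gamma(s,z)}h(z)$. By continuity, $\|S(t)h_n\|_{\delta'}\to e^{-\Gamma(t,z_0)}\ge e^{-1}$.

For $s\le t$, the velocity support of $S(s)h_n$ lies in a ball of radius $O(1/n)$. The operator norm of $K_{\delta'}1_A$ tends to zero with the Lebesgue measure of $A$. Indeed, write $\psi_{\delta'}=\psi'+\psi''$ with $\psi'$ small in $L^1$ and $\psi''\in L^2$. The norm is then at most $\|\psi'\|_{L^1}+|A|^{1/2}\|\psi''\|_{L^2}$. Consequently
$$e^{tL}h_n-S(t)h_n=\int_0^te^{(t-s)L}\rho KS(s)h_n\,ds\longrightarrow0\quad\text{in }\|\cdot\|_{\delta'}.$$
Thus $N(t)\ge e^{-1}e^{-(\delta-\delta')H(z_0)}$. Taking the supremum over $z_0$ gives $N\ge e^{-1}\Theta$. This also proves the remaining implication of the theorem. ∎

## 6. Explicit rates

**Proof of Corollary 3(a).** Integrating the hypothesis along rays gives $\phi\ge c|x|^p-C$. Let $\theta_0=2/(p+2)$. On an orbit of energy $E$,
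$$\tfrac d{dt}(x\cdot v)\le2E-(p+2)\phi+C,\qquad|x\cdot v|\lesssim(1+E)^{1/p+1/2}.$$
So for $t\ge(1+E)^{1/p+1/2}$, the average of $\phi$ over $[0,t]$ is at most $s_0:=\theta_0E+C'$.

Where $\phi\le s_0+1$ we have $\langle v\rangle^2\asymp1+E$. By convexity of the exponential,
$$\rho\nu\ge c(1+E)^{\gamma/2}e^{-s_0}(1+s_0-\phi).$$
This holds on the whole orbit, since the right side is negative where $\phi>s_0+1$. Integrating in time gives
$$\Gamma(t,z)\ge c\,t/\tau_0(E),\qquad\tau_0(E):=(1+E)^{-\gamma/2}e^{\theta_0E}.$$
Hence $\Gamma(t,z)>1$ for $t\ge C\tau_0(E)$. This proves (T) for any $\theta\in(\theta_0,1)$. Inverting $\tau_0$ gives, for large $t$,
$$\mathcal E(t)\ge\theta_0^{-1}\log\big(t(\log t)^{\gamma/2}\big)-C. \tag{13}$$
The last assertion of Theorem 2 yields the upper bound.

In the radial case, circular orbits have $|v|^2=x\cdot\nabla\phi=p\phi+O(1)$. They exist at every large energy. On them $\phi=\theta_0E+O(1)$, so $\rho\nu\asymp1/\tau_0(E)$. Thus (13) is an equality up to $O(1)$, and the lower bound follows from Theorem 2. ∎

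**Proof of Corollary 3(b).** For an orbit of $U$ with energy 1, we have $\frac d{ds}(y\cdot\dot y)=2-(p+2)U$, and $y\cdot\dot y$ is bounded. Hence $\theta_U\le2/(p+2)$.

Fix $\theta_U<\theta_1<\theta_2<\theta_3<1$. There is $T_0$ such that every such orbit starting in $\{U\ge\theta_1\}$ reaches $\{U=\theta_1\}$ by time $T_0$. Otherwise, by compactness, some orbit would stay in $\{U\ge\theta_1\}$ forever.

Rescale an orbit of $X$ with energy $E$ by
$$x=E^{1/p}y,\qquad v=E^{1/2}w,\qquad t=E^{1/p-1/2}s.$$
As $E\to\infty$ we have, locally uniformly in $y\ne0$,
$$\phi/E=U(y)+o(1),\qquad\dot y=w,\qquad\dot w=-\nabla U(y)+o(1).$$
Here the term $E^{1/p-1/2}Jw$ is $o(1)$ by hypothesis.

By Gronwall's lemma, for large $E$ the orbit visits $\{\phi\le\theta_2E\}$ in every rescaled time interval of length $T_0$. Since $|w|\le\sqrt2$, it then needs a rescaled time at least $c>0$ to leave $\{\phi\le\theta_3E\}$. Therefore
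$$\Gamma(t,z)\ge c\,t\,E^{\gamma/2}e^{-\theta_3E}\qquad\text{for }t\ge CE^{1/p-1/2}.$$
At bounded energies $\rho\nu$ is bounded below. It follows that (T) holds, and $\Theta(t)=O(t^{-(\delta-\delta')/\theta})$, for every $\theta\in(\theta_U,1)$. Theorem 2 gives the upper bound.

Now let $J=0$, let $\phi-U$ be constant near infinity, and let $0<\theta<\theta_U$. Dilating an orbit that stays in $\{U\ge\theta\}$ gives, at every large energy $E$, an orbit of $X$ on which $\phi\ge\theta E-C$. Hence $\mathcal E(t)\le(\theta^{-1}+o(1))\log t$. The lower bound of Theorem 2 gives equality. ∎

**Harmonic traps.** For $U=\frac12\sum\omega_j^2y_j^2$, an orbit of energy 1 satisfies
$$U=\sum_jE_j\cos^2(\omega_js+\alpha_j),\qquad E_j\ge0,\quad\sum_jE_j=1 .$$
In the isotropic case with $d\ge2$, circular orbits give $\theta_U=\frac12$. For rationally independent frequencies, Kronecker's theorem gives $\theta_U=0$.

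For $\omega_j=j$, the orbit stays in $\{U\ge\theta\}$ exactly when
$$f(s)=1-2\theta+\sum_{j=1}^dE_j\cos(js+2\alpha_j)\ge0\quad\text{for all }s.$$
By the Fejér–Riesz theorem, $f=|\sum_{j=0}^dc_je^{ijs}|^2$. Hence
$$(1-2\theta)+1=\sum_j|\hat f(j)|\le\Big(\sum_j|c_j|\Big)^2\le(d+1)(1-2\theta).$$
Equality holds when $f$ is $1/d$ times the Fejér kernel of degree $d$. So $\theta_U=(d-1)/(2d)$, which completes the table in Section 1.3.

**Rotating equilibria.** Let $d=3$ and $U=|x|^p/p$ with $p>2$. Consider the equilibrium $\exp(-U-\frac12|v|^2+Rx\cdot v)$ of [2], with $R$ skew. In the variables $e^{-tR}x$ and $e^{-tR}(v-Rx)$, the linearised equation becomes (1) with
$$\sigma=\rho,\qquad J=-2R,\qquad\phi=U-\tfrac12|Rx|^2+\text{const}.$$
Corollary 3(b) applies with $\theta_U=2/(p+2)$. Circular orbits in the plane orthogonal to the axis of rotation satisfy $\phi=(\theta_U+o(1))H$, which gives the matching lower bound as above. Thus $N(t)=t^{-(\delta-\delta')(p+2)/2+o(1)}$. Under (K), the exponent in (2) is therefore optimal for rotating equilibria too.

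## 7. The hypotheses on the collision operator

**Condition (C2).** It is immediate for bounded $\mathcal C$, and for operators satisfying (K) with $\gamma\ge0$. For the other examples put $f=\mu^{1/2}g$.

For the Landau operator with $\gamma\ge-2$, the quantity $D(g)+|g|_\mu^2$ is equivalent to
$$\int\big(\nabla f\cdot\mathsf A\nabla f+\langle v\rangle^{\gamma+2}f^2\big)dv,$$
where $0\le\mathsf A(v)\lesssim\langle v\rangle^{\gamma+2}$; see [13]. The Leibniz rule gives (C2).

For the non-cutoff Boltzmann operator with singularity of order $s\in(0,1)$ and $\gamma+2s\ge0$, it is equivalent by [14] to
$$\int\langle v\rangle^{\gamma+2s}f^2dv+\iint_{\mathsf d\le1}\big(\langle v\rangle\langle w\rangle\big)^{(\gamma+2s+1)/2}\frac{(f(v)-f(w))^2}{\mathsf d^{\,d+2s}}\,dv\,dw,$$
where $\mathsf d^2=|v-w|^2+\frac14(|v|^2-|w|^2)^2$. We have $|a(v)-a(w)|\le\mathsf d\operatorname{Lip}a$. For $r\le1$, the set $\{w:\mathsf d\le r\}$ has volume $O(r^d/\langle v\rangle)$. So the extra term produced by multiplying $f$ by $a$ is bounded by $C(\operatorname{Lip}a)^2$ times the first integral. This gives (C2).

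**Condition (K).** For $\mathcal C=\Pi-1$, the kernel is a polynomial times $e^{-(|v|^2+|w|^2)/4}$, so (K) holds with $\gamma=0$.

Now let $d=3$. Take the Boltzmann kernel $|v-v_*|^\gamma b$ with $-3<\gamma\le1$, where $b$ is a function of the deviation angle lying between two positive constants. Then $\nu$ is continuous and $\nu\asymp\langle v\rangle^\gamma$. The coercivity bound in (K) is proved in [12].

Put $r=|v-w|$, and split vectors into components parallel and orthogonal to $v-w$. Then $v_\perp=w_\perp$. Let $W=\frac14(|v_\parallel|^2+|w_\parallel|^2)$. Grad's representation of $K$ [11] gives
$$|k(v,w)|\lesssim r^\gamma e^{-(|v|^2+|w|^2)/4}+\frac{e^{-W}}r\int_{y\perp(v-w)}(r^2+|y|^2)^{(\gamma-1)/2}e^{-|y+v_\perp|^2/2}\,dy .$$
Using $r^2+|y|^2\ge r|y|$ when $|y|\le1$, the integral is at most $C(1+r^{(\gamma-1)/2})\langle v_\perp\rangle^{\gamma-1}$. We also have
$$|v|^2-|w|^2\le4W,\qquad r^2\le8W,\qquad\langle v\rangle^2\le\langle v_\perp\rangle^2(1+4W).$$
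The weight in (K) is therefore at most $e^{2\delta W}$, and $2\delta<1$. The required bound follows with
$$\psi_\delta=C_\delta\big(r^\gamma+r^{-1}+r^{(\gamma-3)/2}\big)e^{-c_\delta r^2}.$$
This function has finite moments of all orders, because $\gamma>-3$.
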